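\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Hol}{{\mathcal C}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[The smallest space containing the Brownian paths]
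{On the smallest function space containing the paths of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of L\'evy, Ciesielski and Roynette place the Brownian
paths in smaller and smaller function spaces. We find the end of this
chain. Let $\B$ consist of the functions for which the mean of
$|f(t_i)-f(t_{i-1})|^2/(t_i-t_{i-1})$ is bounded over all partitions
of $[0,1]$ into dyadic intervals. We prove that $\B$ is the smallest
linear space that contains almost all Brownian paths and is invariant
under dyadic shuffles of the increments. The spaces of the classical
theorems have this invariance, and $\B$ is strictly smaller than
Ciesielski's Besov--Orlicz space. We also show that almost every
single Brownian path generates $\B$. For Brownian motions in a Banach
space we obtain two-sided estimates for all invariant lattice norms in
terms of the first moment and the weak variance.
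\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $W$ be a standard real Brownian motion on $[0,1]$. Its paths are
H\"older continuous of every order below $1/2$, and by L\'evy's theorem
they have the modulus of continuity $\sqrt{h\log(1/h)}$. Ciesielski
\cite{Cie,Cie2} showed that smoothness $1/2$ is attained in the Besov
spaces $B^{1/2}_{p,\infty}(0,1)$, $p<\infty$, and even in the
Besov--Orlicz space $B^{1/2}_{\Phi_2,\infty}(0,1)$, where
$\Phi_2(x)=e^{x^2}-1$. Roynette \cite{Roy} determined which Besov
spaces contain the paths.

Hyt\"onen and Veraar \cite{HV} extended these results to Brownian
motions in a Banach space $X$ and proved that
\begin{equation}\label{eq:HV}
 \E\|W\|_{B^{1/2}_{\Phi_2,\infty}(0,1;X)}\eqsim \E\|W(1)\|.
\end{equation}
The same space contains the paths of stochastic integrals and
convolutions \cite{OSK,OV}; see also \cite{Mies} for recent sharp
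estimates. It is not the last word, however. Kempka, Schneider and
Vyb\'{\i}ral \cite{KSV} have constructed strictly smaller spaces
which still contain almost all Brownian paths.

The question behind this line of work is whether there is a
\emph{smallest} such space (cf.\ the introduction of \cite{OV}). Some
symmetry must be required, since the intersection of all linear spaces
of full measure is the Cameron--Martin space, a null set. Translation
invariance is not enough (Remark \ref{rem:transl}). We shall use the
following symmetry. Choose any collection of dyadic intervals, and in
each of them interchange the increments of the function on the two
halves. We call this operation a \emph{shuffle}. Shuffles preserve the
law of $W$. They also preserve the H\"older spaces, L\'evy's space,
the spaces $B^\alpha_{p,q}$ with $1/p<\alpha<1$, Ciesielski's space,
and the sequence spaces of Triebel--Lizorkin and Morrey type built on
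the Faber--Schauder system.

\medskip

Let $\B$ be the space of continuous $f$ with $f(0)=0$ for which
\begin{equation}\label{eq:defB}
 \|f\|_{\B}^2=\sup\ \frac1n\sum_{i=1}^n
 \frac{|f(t_i)-f(t_{i-1})|^2}{t_i-t_{i-1}}<\infty,
\end{equation}
the supremum being taken over all $n$ and all partitions
$0=t_0<\dots<t_n=1$ into dyadic intervals, not necessarily of equal
length. Without the factor $1/n$ this would be the Cameron--Martin
norm. Our main result, proved in Section \ref{sec:main}, is the
following.
\begin{quote}
\emph{A shuffle invariant linear space contains almost all Brownian
paths if and only if it contains $\B$.}
\end{quote}
No norm, topology or lattice structure is assumed. The result has a
version for spaces without any invariance: every linear space that
contains almost all Brownian paths contains almost every shuffle of
each $f\in\B$. The reason is that if $f\in\B$ and $f(1)=0$, then a
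uniformly distributed shuffle $\tau$ of $f$ can be written as
\begin{equation}\label{eq:three}
 \tau f=\lambda(W_1+W_2+W_3),\qquad \lambda\eqsim\|f\|_{\B},
\end{equation}
with three dependent standard Brownian motions. As corollaries we find
the smallest invariant space for fractional Brownian motion, and we
identify the class of spaces within which Ciesielski's theorem is
optimal.

In Section \ref{sec:reg} we show that the dyadic partitions in
\eqref{eq:defB} may be replaced by all partitions in which neighbouring
intervals have comparable length, so $\B$ does not depend on a grid.
We also show that $\B$ is strictly contained in
$B^{1/2}_{\Phi_2,\infty}(0,1)$, and that \eqref{eq:HV} remains true for
the $X$-valued version of $\B$. In Section \ref{sec:single} we prove a
pathwise form of the main result: for almost every $\omega$, the closed
absolutely convex hull of the shuffles of the one function $W(\omega)$
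is the unit ball of an equivalent norm on $\B$. In
Section \ref{sec:moment} we estimate the moments of $W$. For every
invariant lattice norm $\rho$ on the Faber--Schauder coefficients $W_I$
of an $X$-valued Brownian motion we obtain
\[
 \E\rho\big((\|W_I\|)_I\big)\eqsim m\,\rho(\one)+s\,\Lambda(\rho),
\]
where $m$ is the first moment and $s$ the weak variance of $W(1)$, and
$\Lambda(\rho)$ is the supremum of $\rho$ over an explicit ball.

That the paths belong to $\B$ follows from a counting argument of a
kind familiar from lattice animals and model selection
\cite{CGGK,Don}. The difficulty is the minimality. The key estimate, in
Section \ref{sec:exp}, says that a random shuffle of any $f\in\B$ is
subgaussian. Subgaussian orbits of compact groups play a similar role in
the work of Marcus and Pisier on random Fourier series \cite{MP}. To
pass from that estimate to \eqref{eq:three} we use the method of Hua,
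Song and Tudose \cite{HST}, who, building on \cite{Song,vH}, showed
that subgaussian vectors are sums of boundedly many Gaussian vectors.
We include a proof of the special case that we need.

We write $a\lesssim b$ for $a\le Cb$ with a universal constant $C$, and
$a\eqsim b$ when this holds in both directions. A subscript indicates a
parameter on which $C$ may depend.

\section{Preliminaries}\label{sec:prel}

\subsection{Trees and partitions}
Let $\D_j$ be the set of closed dyadic intervals of length $2^{-j}$ in
$[0,1]$. We call it the $j$-th \emph{level} and put
$\D=\bigcup_{j\ge0}\D_j$. The left and right halves of $I$ are $I_-$ and
$I_+$. A \emph{tree} is a finite set $T\subset\D$ which contains, with
each of its members, all larger dyadic intervals containing that member.
Bisecting the intervals of a tree $T$ produces a partition $\pi$ of
$[0,1]$ into $\#T+1$ dyadic intervals, and every \emph{dyadic partition}
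arises in this way from exactly one tree. Trees are counted by the
Catalan numbers. Hence there are at most $4^n$ trees, and at most $4^n$
dyadic partitions, with $n$ elements.

\subsection{The spaces $\B$ and $\bb$}
Let $X$ be a real Banach space. For $f:[0,1]\to X$ and $J=[a,b]$ put
\[
 \Delta_Jf=f(b)-f(a),\qquad u_J(f)=|J|^{-1/2}\|\Delta_Jf\|.
\]
The space $\B(X)$ consists of the continuous $f$ with $f(0)=0$ and
\[
 \|f\|_{\B(X)}^2=\sup_\pi\frac1{\#\pi}\sum_{J\in\pi}u_J(f)^2<\infty,
\]
where $\pi$ runs through the dyadic partitions. Thus $\B=\B(\R)$.

Let $\A\subset\D$ be a finite family with disjoint interiors, and let
$T(\A)$ be the tree of all dyadic intervals which strictly contain a
member of $\A$. Then $\A$ is a part of the partition associated with
$T(\A)$, so
\begin{equation}\label{eq:family}
 \sum_{I\in\A}u_I(f)^2\le(\#T(\A)+1)\|f\|_{\B(X)}^2.
\end{equation}
In particular $u_I(f)^2\le(j+1)\|f\|_{\B(X)}^2$ for $I\in\D_j$. It
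follows that $\B(X)$ embeds in the H\"older spaces of order less than
$1/2$, and that it is a Banach space.

The \emph{Faber--Schauder coefficients} of $f$ are $f(1)$ and
\[
 f_I=|I|^{-1/2}(\Delta_{I_-}f-\Delta_{I_+}f),\qquad I\in\D.
\]
The coefficients of an $X$-valued Brownian motion are independent copies
of $W(1)$. If $f$ is real, then
$u_{I_-}(f)^2+u_{I_+}(f)^2=u_I(f)^2+f_I^2$. So for a tree $T$ with
partition $\pi$,
\begin{equation}\label{eq:energy}
 \sum_{J\in\pi}u_J(f)^2=f(1)^2+\sum_{I\in T}f_I^2.
\end{equation}
This suggests the sequence space $\bb$ of all $x\in\R^{\D}$ with
\[
 \|x\|_{\bb}^2=\sup_{T\ne\emptyset}\frac1{\#T}\sum_{I\in T}x_I^2<\infty,
\]
the supremum being over trees. Its closed unit ball $U$ is compact in
the product topology. By \eqref{eq:energy}, the coefficient map is an
isomorphism of $\B$ onto $\R\times\bb$, and
\[
 \|f\|_{\B}\le\max\{|f(1)|,\|(f_I)\|_{\bb}\}\le\sqrt2\,\|f\|_{\B}.
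\]

\subsection{Shuffles}
Given signs $(\e_I)_{I\in\D}$, define a bijection $\sigma$ of $\D$ by
$\sigma([0,1])=[0,1]$ and
\[
 \sigma(I_\pm)=\sigma(I)_\pm\ \text{ if }\e_I=1,\qquad
 \sigma(I_\pm)=\sigma(I)_\mp\ \text{ if }\e_I=-1.
\]
These are exactly the bijections that preserve length and inclusion.
Note that $\sigma(I)$ depends only on the signs $\e_J$ with
$J\supsetneq I$.

Let $\Hol$ be the space of real functions on $[0,1]$ which vanish at $0$
and are H\"older continuous of some positive order. We give it the
uniform topology. For $f\in\Hol$ the \emph{shuffle} $\sigma f\in\Hol$ is
defined by
\[
 \Delta_I(\sigma f)=\Delta_{\sigma(I)}f,\qquad I\in\D.
\]
This makes sense because H\"older continuity of order $\alpha\in(0,1)$
can be tested on dyadic intervals. We have $(\sigma f)(1)=f(1)$ and
$(\sigma f)_I=\e_If_{\sigma(I)}$. Accordingly we let shuffles act on
$\R^{\D}$ by
\[
 (\sigma x)_I=\e_Ix_{\sigma(I)}.
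\]
These maps form a compact group $\Gamma$, and they are isometries of
$\B$ and of $\bb$. The Haar measure of $\Gamma$ corresponds to
independent fair signs $\e_I$. A random shuffle with this law is called
\emph{uniform} and is denoted by $\tau$. The function $\ell(t)=t$ is
fixed by all shuffles.

A linear space $V\subset\Hol$ is \emph{invariant} if $\sigma V=V$ for
all $\sigma\in\Gamma$. It \emph{carries} a process if it contains a Borel
set in which the paths lie almost surely. A general function space is
always replaced by its intersection with $\Hol$, which does not affect
whether it carries $W$.

The H\"older spaces of order $\alpha\in(0,1)$, L\'evy's space, the
spaces $B^\alpha_{p,q}$ with $1/p<\alpha<1$ and $B^{1/2}_{\Phi_2,\infty}$
are characterized by the distributions of the numbers $|f_I|$ on the
individual levels \cite{Cie2,CKR}. Hence they are invariant. So is any
space defined by the distribution of the sequence-valued function
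$t\mapsto(|f_{I_j(t)}|)_{j\ge0}$, where $t\in I_j(t)\in\D_j$, or by
suprema of such conditions over dyadic subintervals.

\subsection{Gaussian random variables}
A \emph{standard Gaussian sequence} is a random element of $\R^{\D}$
with independent $\mathcal N(0,1)$ coordinates. Its law is preserved by
every shuffle. We use three classical results. In the first two, $G$ is
a standard Gaussian vector in $\R^N$.

\emph{Talagrand's comparison theorem} (\cite{Tal}, see
\cite[Theorem 12.16]{LeTa}). There is a universal constant $L$ such that,
if $\E e^{\lb a,Y\rb}\le e^{|a|^2/2}$ for all $a\in\R^N$, then for every
finite non-empty $S\subset\R^N$,
\begin{equation}\label{eq:Tal}
 \E\max_{v\in S}\lb v,Y\rb\le L\,\E\max_{v\in S}\lb v,G\rb.
\end{equation}

\emph{Caffarelli's contraction theorem} \cite{Caf}. A probability measure
which has a log-concave density with respect to the law of $G$ is the law
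of $\Psi(G)$ for some $1$-Lipschitz map $\Psi:\R^N\to\R^N$.

\emph{Gaussian concentration} \cite[Section 3.1]{LeTa}. Let $\xi\neq0$ be a
centered Gaussian random variable in a separable Banach space, with first
moment $m=\E\|\xi\|$ and weak variance
$s=\sup_{\|x^*\|\le1}(\E\lb\xi,x^*\rb^2)^{1/2}$. Then $s\lesssim m$, the
median of $\|\xi\|$ is comparable to $m$, and for a universal $c>0$,
\begin{equation}\label{eq:conc}
 \E\exp\big(c(\|\xi\|-m)^2/s^2\big)\le2.
\end{equation}

\section{Exponential estimates on the dyadic tree}\label{sec:exp}

All our upper bounds come from the following lemma.

\begin{lemma}\label{lem:count}
Let $\mathcal P$ be either the family of non-empty trees or the family of
dyadic partitions. Let $(\eta_I)_{I\in\D}$ be real random variables with
$\E\exp(\sum_{I\in S}\eta_I^2)\le2^{\#S}$ for all $S\in\mathcal P$. Then
\[
 \P\Big(\sup_{S\in\mathcal P}\frac1{\#S}\sum_{I\in S}\eta_I^2>r^2\Big)
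 \le16e^{-r^2},\qquad r>0.
\]
\end{lemma}

\begin{proof}
By Markov's inequality the probability is at most
$\sum_{n\ge1}4^n2^ne^{-nr^2}$. This gives the claim if
$8e^{-r^2}\le1/2$, and otherwise there is nothing to prove.
\end{proof}

In particular, a standard Gaussian sequence $g$ satisfies
\begin{equation}\label{eq:gtail}
 \P(\|g\|_{\bb}>2r)\le16e^{-r^2}.
\end{equation}
The main estimate of the paper goes in the opposite direction. It says
that every element of $\bb$, once shuffled, is no larger than a Gaussian
sequence in any direction.

\begin{theorem}\label{thm:subg}
Let $x\in\bb$ and let $\tau$ be a uniform shuffle. For every finitely
supported $a\in\R^{\D}$,
\[
 \E\exp\lb a,\tau x\rb\le\exp\Big(21\,\|x\|_{\bb}^2\sum_{I}a_I^2\Big).
\]
\end{theorem}

The proof rests on the next lemma. The point is that its bound depends on
the number of intervals in $A$, and not on their depth.

\begin{lemma}\label{lem:key}
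Let $c=\log(3/2)$ and $x\in U$. For every finite set $A\subset\D$,
\[
 \E\exp\Big(c\sum_{Q\in A}x_{\tau(Q)}^2\Big)\le9^{\#A}.
\]
\end{lemma}

\begin{proof}
Only finitely many levels are involved, so we may assume that $x$
vanishes on the levels $j\ge n$. Put $w_I=cx_I^2$. Define $\varphi(I)=0$
on the levels $j\ge n$ and, recursively on the other levels,
\[
 \varphi(I)=\max\{0,\ w_I-c+\varphi(I_-)+\varphi(I_+)\}.
\]
By induction, $\varphi(I)$ is the maximum of $\sum_{Q\in S}(w_Q-c)$ over
all trees $S$ with root $I$, the empty one included. Since $x\in U$ we
obtain $\varphi([0,1])=0$. Moreover, for all $I\in\D$,
\begin{equation}\label{eq:flux}
 w_I+\varphi(I_-)+\varphi(I_+)\le\varphi(I)+c.
\end{equation}

Fix $I$, and let $e_k$ be the average of $e^{\varphi(Q)}$ over the $2^k$
dyadic intervals $Q\subset I$ of length $2^{-k}|I|$. As $\varphi\ge0$
and $w\ge0$, it follows from \eqref{eq:flux} that
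\[
 e^{\varphi(Q_-)}+e^{\varphi(Q_+)}
 \le1+e^{\varphi(Q_-)+\varphi(Q_+)}\le1+\tfrac32e^{\varphi(Q)}.
\]
Thus $e_{k+1}\le\frac12+\frac34e_k$, and therefore
\begin{equation}\label{eq:stretch}
 e_k\le\max\{2,e_0\}\le2e^{\varphi(I)}\qquad\text{for all }k\ge0.
\end{equation}

Let $\E_J$ denote expectation with respect to the signs $\e_I$,
$I\subset J$, with the other signs fixed. We claim that for every
non-empty finite set $A$ of dyadic subintervals of $J\in\D$,
\begin{equation}\label{eq:claim}
 \E_J\exp\Big(\sum_{Q\in A}w_{\tau(Q)}\Big)
 \le3^{2\#A-1}e^{\varphi(\tau(J))}.
\end{equation}
The lemma is the case $J=[0,1]$.

We use induction on $\#A$. Let $J'\subset J$ be the smallest dyadic
interval that contains all members of $A$, and let
$A_\pm=\{Q\in A:Q\subset J'_\pm\}$. Either $J'\in A$, or both $A_-$ and
$A_+$ are non-empty. In both cases $\#A_\pm<\#A$, and the numbers
$2\#A_\pm-1$, summed over the non-empty sets $A_\pm$, add up to at most
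$2\#A-2$. Once $\e_{J'}$ is fixed, the sums over $A_-$ and $A_+$ are
independent. Apply the induction hypothesis to those that are non-empty,
and put $I'=\tau(J')$. Using $w\ge0$, $\varphi\ge0$ and \eqref{eq:flux},
we get
\[
 \E_{J'}\exp\Big(\sum_{Q\in A}w_{\tau(Q)}\Big)
 \le3^{2\#A-2}e^{w_{I'}+\varphi(I'_-)+\varphi(I'_+)}
 \le3^{2\#A-2}\cdot\tfrac32e^{\varphi(I')}.
\]
Under $\E_J$ the interval $I'$ is uniformly distributed among the dyadic
subintervals of $\tau(J)$ of length $|J'|$. Hence \eqref{eq:claim}
follows from \eqref{eq:stretch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subg}]
We may assume that $x\in U$. Write $|a|^2=\sum_Ia_I^2$. We have
$\lb a,\tau x\rb=\sum_I\e_Ia_Ix_{\tau(I)}$, and $\tau(I)$ is determined by
the signs on the preceding levels. Conditioning level by level gives
\[
 \E\prod_I\frac{\exp(2\e_Ia_Ix_{\tau(I)})}{\cosh(2a_Ix_{\tau(I)})}=1.
\]
By the Cauchy--Schwarz inequality,
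\begin{equation}\label{eq:CS}
 \big(\E\exp\lb a,\tau x\rb\big)^2\le\E\prod_I\cosh(2a_Ix_{\tau(I)}).
\end{equation}
Let $c=\log(3/2)$ and $\theta_I=\min\{1,2a_I^2/c\}$. For all real $y$,
\[
 \log\cosh(2a_Iy)\le a_I^2/c+\theta_Icy^2.
\]
Indeed, if $\theta_I<1$ we use the bound $2a_I^2y^2$ for the left side,
and if $\theta_I=1$ we use the bound $2|a_Iy|$.

Let $A$ be a random set, independent of $\tau$, that contains each $I$
independently with probability $\theta_I$. By Jensen's inequality and
Lemma \ref{lem:key},
\[
 \E\exp\Big(c\sum_I\theta_Ix_{\tau(I)}^2\Big)
 \le\E\exp\Big(c\sum_{I\in A}x_{\tau(I)}^2\Big)
 \le\E\,9^{\#A}=\prod_I(1+8\theta_I)\le e^{16|a|^2/c}.
\]
So the right side of \eqref{eq:CS} is at most
$e^{17|a|^2/c}\le e^{42|a|^2}$.
\end{proof}

\section{Regularity of Brownian paths}\label{sec:reg}

\begin{theorem}\label{thm:paths}
Let $X$ be a separable Banach space. Let $M$ be a continuous $X$-valued
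process, adapted to a filtration $(\F_t)$, with $M(0)=0$. Suppose that for
some $K>0$ and all $0\le t<t'\le1$,
\begin{equation}\label{eq:condsubg}
 \E\Big(\exp\frac{\|M(t')-M(t)\|^2}{K^2(t'-t)}\,\Big|\,\F_t\Big)\le2.
\end{equation}
Then $\P(\|M\|_{\B(X)}>Kr)\le16e^{-r^2}$ for all $r>0$. In particular,
an $X$-valued Brownian motion $W$ has its paths in $\B(X)$ almost surely,
and
\[
 \E\|W\|_{\B(X)}\eqsim\E\|W(1)\|.
\]
\end{theorem}

\begin{proof}
Conditioning successively from right to left along a partition, we see
that Lemma \ref{lem:count} applies to $\eta_J=u_J(M)/K$. By
\eqref{eq:conc}, a Brownian motion satisfies \eqref{eq:condsubg} with
$K\eqsim\E\|W(1)\|$. The trivial partition gives
$\|W\|_{\B(X)}\ge\|W(1)\|$.
\end{proof}

\begin{remark}
By the Burkholder--Davis--Gundy inequality with constant of order
$\sqrt p$ \cite{Sei}, condition \eqref{eq:condsubg} holds for stochastic
integrals with bounded integrands in $2$-smooth spaces (cf.\
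\cite[Section 3]{OV}). Their paths therefore lie in $\B(X)$ as well.
\end{remark}

We next compare $\B(X)$ with the Besov--Orlicz space. As in \cite{HV} we
use for the latter the norm
\[
 \sup_{p\ge1}p^{-1/2}\Big(\|f\|_{L^p(0,1;X)}
 +\sup_{n\ge1}2^{n/2}\|f(\cdot+2^{-n})-f\|_{L^p(0,1-2^{-n};X)}\Big).
\]

\begin{proposition}\label{prop:embed}
The space $\B(X)$ embeds in $B^{1/2}_{\Phi_2,\infty}(0,1;X)$ with a
universal constant. The function $\sqrt{t\log(e/t)}$ belongs to
$B^{1/2}_{\Phi_2,\infty}(0,1)$ but not to $\B$.
\end{proposition}

\begin{proof}
Let $\|f\|_{\B(X)}\le1$. If $\A\subset\D_j$ has $k\ge1$ elements, then
\[
 \#T(\A)+1\le1+\sum_{i<j}\min\{2^i,k\}\le k\big(2+\log_2(2^j/k)\big).
\]
By \eqref{eq:family}, the $k$-th largest of the numbers $u_I(f)^2$,
$I\in\D_j$, is at most $2+\log_2(2^j/k)$. Hence
\[
 \Big(2^{-j}\sum_{I\in\D_j}u_I(f)^p\Big)^{1/p}\lesssim\sqrt p,
 \qquad j\ge0,\ p\ge1.
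\]
Let $t_j$ be the left endpoint of $I_j(t)$. Then $f(t_j)-f(t_{j-1})$ is
either zero or the increment of $f$ over the left neighbour of $I_j(t)$,
so its $L^p$-norm in $t$ is $\lesssim2^{-j/2}\sqrt p$. Summing over $j>n$
gives the bound $\lesssim2^{-n/2}\sqrt p$ for $f(t)-f(t_n)$. The same
bound holds for $f(t_n+2^{-n})-f(t_n)$. Since
$(t+2^{-n})_n=t_n+2^{-n}$ and $\|f\|_\infty\lesssim1$, the embedding
follows.

The function $f(t)=\sqrt{t\log(e/t)}$ is increasing and concave. Thus
$f(t+h)-f(t)\le\min\{f(h),hf(t)/t\}\le\sqrt{h\log(e/t)}$, and so
$f\in B^{1/2}_{\Phi_2,\infty}(0,1)$. On the other hand,
$u_J(f)^2\gtrsim j$ for $J=[2^{-j-1},2^{-j}]$ and large $j$. The
partitions with knots $0,2^{-n},2^{-n+1},\dots,1$ show that $f\notin\B$.
\end{proof}

Thus $\B$ controls how large increments on different scales can line up.
A norm which treats the scales separately does not detect this.

Call a partition of $[0,1]$ into arbitrary intervals \emph{$r$-graded} if
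the ratio of the lengths of any two neighbouring intervals is at most $r$.

\begin{proposition}\label{prop:graded}
Let $r\ge2$. For all continuous $f:[0,1]\to X$ with $f(0)=0$,
\[
 \|f\|_{\B(X)}^2\eqsim_r\sup\Big\{\frac1{\#\pi}\sum_{J\in\pi}u_J(f)^2:
 \pi\text{ is $r$-graded}\Big\}.
\]
\end{proposition}

Consequently $\B(X)$ is stable under bi-Lipschitz changes of time. It is
clearly also stable under composition with Lipschitz maps that fix the
origin.

\begin{proof}
Let $\pi$ be a dyadic partition with tree $T$. Let $T'$ consist of the
dyadic intervals that meet a member of $T$ of the same length. Then $T'$
is a tree, $T\subset T'$ and $\#T'\le3\#T$. Its partition $\pi'$ is
$2$-graded. To see this, suppose that $J,J'\in\pi'$ are neighbours and
$|J'|\le|J|/4$. The parent of $J'$ lies in $T'$, so some member of $T$ of
length at most $|J|/2$ is within distance $|J|/2$ of $J$. Its ancestor of
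length $|J|$ belongs to $T$ and meets $J$. So $J\in T'$, a contradiction.
The sum $\sum_Ju_J(f)^2$ increases under refinement, by the triangle and
Cauchy--Schwarz inequalities. This proves $\lesssim$.

Conversely, let $\pi$ be $r$-graded with $n$ intervals, and let $h(t)$ be
the length of the interval containing $t$. Let $T_0$ be the tree of all
$I\in\D$ that meet some $J\in\pi$ with $|J|\le|I|$. For such $I$ and $J$,
any other $J'\in\pi$ that meets $I$ has a neighbour which equals $J$ or is
contained in $I$. Hence $h\le r|I|$ on $I$, and
\[
 \#T_0=\int_0^1\sum_{I\in T_0}\frac{\one_I(t)}{|I|}\,dt
 \le\int_0^1\frac{2r}{h(t)}\,dt=2rn.
\]
For $J\in\pi$ and $k\ge0$, let $\A_k(J)$ be the set of maximal dyadic
subintervals $I$ of $J$ which satisfy $2^{-k-1}|J|<|I|\le2^{-k}|J|$. It
has at most two elements, and by continuity
\[
 u_J(f)\le\sum_{k\ge0}2^{-k/2}\sum_{I\in\A_k(J)}u_I(f).
\]
Every member of $\A_k=\bigcup_J\A_k(J)$ has at most $k$ strict ancestors
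outside $T_0$, so $\#T(\A_k)\le2(r+k)n$. Minkowski's inequality and
\eqref{eq:family} now give
\[
 \Big(\sum_{J\in\pi}u_J(f)^2\Big)^{1/2}
 \lesssim\sum_{k\ge0}2^{-k/2}\sqrt{(r+k)n}\,\|f\|_{\B(X)}
 \lesssim_r\sqrt n\,\|f\|_{\B(X)}.\qedhere
\]
\end{proof}

\section{Shuffled functions as sums of Brownian motions}\label{sec:main}

We now come to the minimality of $\B$. In this section $W$ is a standard
real Brownian motion.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item An invariant linear space $V\subset\Hol$ carries $W$ if and only if
$\B\subset V$. Thus $\B$ is the smallest invariant linear space that
carries $W$.
\item A function $f\in\Hol$ belongs to $\B$ if and only if, for every
linear space $V\subset\Hol$ that carries $W$, we have $\sigma f\in V$ for
almost every $\sigma\in\Gamma$.
\item There is a universal constant $C$ with the following property. If
$f\in\B$, $f(1)=0$ and $\lambda\ge C\|f\|_{\B}$, then on some probability
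space there are a uniform shuffle $\tau$ and standard Brownian motions
$W_1,W_2,W_3$ such that
\[
 \tau f=\lambda(W_1+W_2+W_3)\quad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

The size of $\lambda$ in (3) is optimal up to a constant, since the
representation implies $\|f\|_{\B}\le3\lambda\,\E\|W\|_{\B}$.

We start in finite dimensions. The following lemma is a version for group
orbits of the result of Hua, Song and Tudose \cite{HST}, and the proof
follows their idea. The symmetry allows us to apply \eqref{eq:Tal}
directly.

\begin{lemma}\label{lem:orbit}
Let $\Gamma_0$ be a finite group of orthogonal maps of $\R^N$ with
$\sum_{\gamma\in\Gamma_0}\gamma=0$, and let $\tau$ be uniformly distributed
on $\Gamma_0$. Put $\kappa=1/(2L)$, with $L$ as in \eqref{eq:Tal}. Suppose
that $x\in\R^N$ satisfies
\[
 \E e^{\lb a,\tau x\rb}\le e^{\kappa^2|a|^2/2},\qquad a\in\R^N.
\]
Then there are a random element $\sigma$ of $\Gamma_0$ and standard Gaussian
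vectors $g,g',g''$ such that $x=\sigma g+g'+g''$ a.s.
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector. For $v,y\in\R^N$ put
\[
 D_v(y)=\frac1{\#\Gamma_0}\sum_{\gamma\in\Gamma_0}e^{\lb\gamma v,y\rb},
 \qquad F(v)=\E\log D_v(G)-\lb v,x\rb,
\]
and let $h(v)=\E\max_\gamma\lb\gamma v,G\rb$. Taking $\gamma=\tau$ in the
maximum and using \eqref{eq:Tal}, we get
\[
 \lb v,x\rb\le\E\max_\gamma\lb\gamma v,\tau x\rb\le\tfrac12h(v).
\]
Hence $F(v)\ge\frac12h(v)-\log\#\Gamma_0$. The numbers
$\lb\gamma v,G\rb$ have sum zero, so
$h(v)\ge\E\max\{0,\lb v,G\rb\}=|v|/\sqrt{2\pi}$. The differentiable
function $F$ therefore attains its minimum at some point $v$.

Put $p(y)=e^{\lb v,y\rb}/D_v(y)$. This function is log-concave. Since $D_v$
is invariant under $\Gamma_0$,
\begin{equation}\label{eq:avg}
 \frac1{\#\Gamma_0}\sum_\gamma p(\gamma^{-1}y)=1,\qquad y\in\R^N.
\end{equation}
Thus $\E p(G)=1$, and the equation $\nabla F(v)=0$ reads
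\[
 x=\frac1{\#\Gamma_0}\sum_\gamma\E\big(p(\gamma^{-1}G)\gamma^{-1}G\big)
 =\E\big(p(G)G\big).
\]

Let $B,B'$ be independent standard Brownian motions in $\R^N$, independent
of $\tau$. By Caffarelli's theorem there is a $1$-Lipschitz map $\Psi$ such
that $Y=\Psi(B(1))$ has density $p$ with respect to the law of $G$. Then
$\E Y=x$, and by \eqref{eq:avg} the vector $g=\tau Y$ is standard Gaussian.
With $(P_t)$ the heat semigroup, It\^o's formula gives
\[
 Y-x=\int_0^1A_t\,dB(t),\qquad A_t=\nabla P_{1-t}\Psi(B(t)),\qquad
 \|A_t\|\le1.
\]
By L\'evy's characterization of Brownian motion, both vectors
\[
 G_\pm=\int_0^1\tfrac12A_t\,dB(t)
 \pm\int_0^1\big(\mathrm{Id}-\tfrac14A_tA_t^*\big)^{1/2}\,dB'(t)
\]
are standard Gaussian, and their sum is $Y-x$. So
$x=\tau^{-1}g-G_+-G_-$.
\end{proof}

\begin{proposition}\label{prop:rep}
There is a universal constant $C_0$ such that for every $x\in U$ there are
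a random shuffle $\sigma$ and standard Gaussian sequences $g,g',g''$ with
\[
 x=C_0(\sigma g+g'+g'')\quad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Let $C_0=\sqrt{42}/\kappa$. On the coordinates of the levels $j<n$, the
group $\Gamma$ acts as a finite group of signed permutations with sum zero.
By Theorem \ref{thm:subg}, Lemma \ref{lem:orbit} applies to the restriction
of $x/C_0$ to these levels. Extend the random element obtained there to a
random shuffle, and extend the three Gaussian vectors by independent normal
coordinates. This gives a random element of $\Gamma\times(\R^{\D})^3$ for
which the desired identity holds on the levels $j<n$.

The laws of these random elements are tight, since $\Gamma$ is compact and
the other three marginals do not depend on $n$. For each $I$, the identity
at the coordinate $I$ defines a closed set. Hence every weak limit point
has the required properties.
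\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(3). Let $C=\sqrt2\,C_0$ and $x=(f_I)$; we may assume $\lambda>0$.
Proposition \ref{prop:rep}, applied to $C_0x/\lambda$, gives
$x=\lambda(\sigma g+g'+g'')$. Let $\tau$ be a uniform shuffle independent
of these variables. The composition $\tau\sigma$ is uniform and independent
of $(\sigma,g)$. So $\tau\sigma g$, $\tau g'$ and $\tau g''$ are standard
Gaussian sequences.

Independently of all this, choose three standard normal variables with sum
zero, for instance the components of a planar Gaussian vector along three
unit vectors with sum zero. Use them as the values $W_k(1)$, and use the
three sequences as the remaining coefficients. This defines Brownian motions
$W_1,W_2,W_3$, and the continuous functions $\tau f$ and
$\lambda(W_1+W_2+W_3)$ have the same coefficients.

(2). Let $f\in\B$ and let $V$ carry $W$. Since $W-2W(1)\ell$ is also a
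Brownian motion, $\ell\in V$. We may therefore subtract $f(1)\ell$ and assume
$f(1)=0$. Choose a $\sigma$-compact set $V_0\subset V$ of full Wiener measure.
By (3), $\tau f$ lies almost surely in the $\sigma$-compact subset
$\lambda(V_0+V_0+V_0)$ of $V$. For the converse take $V=\B$, which is
invariant and carries $W$ by Theorem \ref{thm:paths}.

(1). If $V$ is invariant and carries $W$, and $f\in\B$, then $\sigma f\in V$
for some $\sigma$ by (2). Hence $f\in V$. The converse follows from Theorem
\ref{thm:paths}.
\end{proof}

Ciesielski's space is what one obtains by ignoring the positions of the
coefficients within each level.

\begin{corollary}\label{cor:Cie}
Among the invariant linear spaces that carry $W$ and are, in addition, stable
under arbitrary permutations of the coefficients within each level, the
smallest is $B^{1/2}_{\Phi_2,\infty}(0,1)\cap\Hol$.
\end{corollary}

\begin{proof}
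By \cite{Cie2}, a function $f\in\Hol$ is in $B^{1/2}_{\Phi_2,\infty}(0,1)$ if
and only if for some $K>0$,
\[
 2^{-j}\sum_{I\in\D_j}\exp(f_I^2/K^2)\le2,\qquad j\ge0.
\]
So this space belongs to the class in question. Given such an $f$, permute its
coefficients uniformly at random, independently on each level, and call the
result $y$. By Maclaurin's inequality for symmetric means,
$\E\exp(\sum_{I\in T}y_I^2/K^2)\le2^{\#T}$ for every tree $T$. Lemma
\ref{lem:count} gives $y\in\bb$ almost surely. Thus some permutation of $f$
lies in $\B$, and by Theorem \ref{thm:main} every space of the class contains
$f$.
\end{proof}

\begin{corollary}\label{cor:fbm}
Let $0<H<1$. The smallest invariant linear space that carries fractional
Brownian motion with Hurst index $H$ is
\[
 \big\{f\in\Hol:(|I|^{1/2-H}f_I)_{I\in\D}\in\bb\big\}.
\]
\end{corollary}

\begin{proof}
Let $Rf\in\R\times\R^{\D}$ consist of $f(1)$ and the numbers $|I|^{1/2-H}f_I$.
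The map $R$ is linear, continuous and injective, it commutes with shuffles,
and $R\Hol\supset\R\times\bb$. By the spectral representation, the
Cameron--Martin space of the process is
$\{f\in B^{H+1/2}_{2,2}(0,1):f(0)=0\}$, with an equivalent norm. Since
$1/2<H+1/2<3/2$, the map $R$ is an isomorphism of this space onto $l^2$
\cite[Theorem 3.1]{Tri}. So the image of the process under $R$ is a Gaussian
sequence whose covariance is bounded above and below by multiples of the
identity.

Such a sequence is carried by the same linear spaces as a standard one.
Indeed, let $\xi,\eta$ be centered Gaussian sequences with
$\operatorname{Cov}\xi\le K^2\operatorname{Cov}\eta$. Take a centered Gaussian
sequence $\zeta$, independent of $\xi$, with covariance
$K^2\operatorname{Cov}\eta-\operatorname{Cov}\xi$. Then $\xi$ is the average of
$\xi+\zeta$ and $\xi-\zeta$, and both have the law of $K\eta$.

Finally, by Theorem \ref{thm:main}, the smallest invariant linear subspace of
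$\R\times\R^{\D}$ that carries the standard sequence is $\R\times\bb$.
\end{proof}

\begin{remark}\label{rem:transl}
There is no smallest space among the translation invariant ones. Let
$c_n(f)=\int_0^1e^{-2\pi int}\,df(t)$, defined by integration by parts. For an
increasing sequence $(n_k)$ of positive integers, consider the space of all
$f\in\Hol$ with $c_{n_k}(f)=O(\sqrt{\log k})$. It carries $W$, and it is stable
under cyclic translations of the increments. But the sequence $(c_n(W))$ is
almost surely unbounded, so almost every path lies outside one of these spaces.

In particular, a space that is not shuffle invariant may carry $W$ without
containing $\B$. For such spaces part (2) of Theorem \ref{thm:main} takes the
place of part (1).
\end{remark}

\section{The space generated by a single path}\label{sec:single}

In Theorem \ref{thm:main} the exceptional null set depends on the space. For
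spaces with a lower semicontinuous norm, one null set serves for all, and any
path outside it can be used as a test function.

\begin{theorem}\label{thm:single}
Let $W$ be a standard real Brownian motion. For almost every $\omega$ there is
$c(\omega)>0$ such that the uniformly closed absolutely convex hull of
$\{\sigma W(\omega):\sigma\in\Gamma\}$ contains the ball of radius $c(\omega)$
in $\B$. For these $\omega$, every lower semicontinuous shuffle invariant
seminorm $N:\Hol\to[0,\infty]$ satisfies
\[
 c(\omega)\sup_{\|f\|_{\B}\le1}N(f)\le N(W(\omega))
 \le\|W(\omega)\|_{\B}\sup_{\|f\|_{\B}\le1}N(f).
\]
\end{theorem}

\begin{proof}
The second assertion follows from the first. For $x\in\bb$ let $\K(x)$ be the
closed absolutely convex hull of $\Gamma x$ in the product topology. It is
compact and invariant. Let $V(x)=\bigcup_{M>0}M\K(x)$.

It suffices to prove that for a standard Gaussian sequence $g$, almost surely
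$U\subset M\K(g)$ for some $M$. Indeed, the hull in the theorem contains
$W(1)\ell$, which is the average of all shuffles of $W$. So it contains half of
each shuffle of $W-W(1)\ell$. Moreover, on bounded subsets of $\B$, convergence
of the coefficients implies uniform convergence.

We note that for $M,\delta>0$ the relation $y\in M\K(x)+\delta U$ is Borel in
$(x,y)$. By the Hahn--Banach theorem it is expressed by countably many
inequalities between support functions.

\emph{Step 1. Almost surely $V(g)$ contains all finitely supported sequences.}
Fix $x\in\bb$ and let $\tau$ be uniform. If $I\ne I'$ and $|I|\le|I'|$, then
$\e_I$ is independent of $(\tau(I),\tau(I'),\e_{I'})$. So the coordinates of
$\tau x$ are orthogonal, and for $I\in\D_j$,
\[
 \E\big((\tau x)_I\,\tau x\big)=\Big(2^{-j}\sum_{Q\in\D_j}x_Q^2\Big)e_I,
\]
where $e_I$ is the unit vector. The left side belongs to $V(x)$. For $x=g$ the
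factor on the right is almost surely non-zero for all $j$.

\emph{Step 2. For fixed $y\in\bb$ and $\delta>0$, almost surely
$y\in V(g)+\delta U$.} We may assume $y\in U$. Fix $k\ge1$. For $J\in\D_k$ and
$x\in\R^{\D}$, let $x^J\in\R^{\D}$ be the restriction of $x$ to the subintervals
of $J$, transported by the increasing affine map of $J$ onto $[0,1]$. Adding the
$k$ ancestors of $J$ to a tree with root $J$ shows that
$\|y^J\|_{\bb}\le\sqrt{k+1}$. Also, if $x$ vanishes on the levels $j<k$, then
$\|x\|_{\bb}\le\max_J\|x^J\|_{\bb}$.

The $g^Q$, $Q\in\D_k$, are independent standard Gaussian sequences. Put
$\lambda=C_0\sqrt{k+1}$. By Proposition \ref{prop:rep} we can enlarge the
probability space so that
\[
 y^J=\lambda(\sigma_{J,Q}\,g^Q+g'_{J,Q}+g''_{J,Q}),\qquad J,Q\in\D_k,
\]
with random shuffles $\sigma_{J,Q}$ and standard Gaussian sequences $g'_{J,Q}$,
$g''_{J,Q}$. To do so we sample these triples independently, given $g$, from
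their conditional laws given $g^Q$. For fixed $J$ the triples are then
independent in $Q$.

Let $z$ vanish on the levels $j<k$ and satisfy
\[
 z^J=2^{-k}\sum_{Q\in\D_k}\sigma_{J,Q}\,g^Q,\qquad J\in\D_k.
\]
Then $z\in\K(g)$. To see this, choose the signs of a shuffle $\sigma$ on the
levels $j<k$ arbitrarily. They determine $\sigma(J)$ for $J\in\D_k$. Inside $J$
use the signs of $\sigma_{J,\sigma(J)}$, so that
$(\sigma g)^J=\sigma_{J,\sigma(J)}\,g^{\sigma(J)}$. The average of $\sigma g$
over all choices of the initial signs is $z$.

By independence in $Q$,
\[
 y^J-\lambda z^J=\lambda2^{-k/2}(G'_J+G''_J)
\]
with standard Gaussian sequences $G'_J$ and $G''_J$. Let $y_0$ be the part of $y$
on the levels $j<k$. From \eqref{eq:gtail} and a union bound over $J$ we get
\[
 \E\|y-y_0-\lambda z\|_{\bb}\lesssim\lambda2^{-k/2}\sqrt k\lesssim k2^{-k/2}.
\]
By Step 1, $y_0+\lambda z\in V(g)$ almost surely. Hence
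$\P(y\notin V(g)+\delta U)\lesssim k2^{-k/2}/\delta$. Now let $k\to\infty$.

\emph{Step 3.} Take $\delta=1/(6C_0)$. By Step 2, \eqref{eq:gtail} and Fubini's
theorem, for almost every value $x$ of $g$ the set $V(x)+\delta U$ has full
Gaussian measure. Fix such an $x$, and choose $M$ so that $S=M\K(x)+\delta U$
has measure greater than $2/3$. This set is convex and invariant.

Let $y\in U$. With positive probability, the three Gaussian sequences given by
Proposition \ref{prop:rep} for $y$ all lie in $S$. Hence $y\in3C_0S$, and we have
shown that
\[
 U\subset3C_0M\K(x)+\tfrac12U.
\]
Iteration gives $U\subset6C_0M\K(x)+2^{-n}U$ for all $n$. Since $\K(x)$ is closed,
$U\subset6C_0M\K(x)$.
\end{proof}

\section{Moment estimates for Brownian motions}\label{sec:moment}

Theorem \ref{thm:main} determines the first moment of an arbitrary seminorm of
$W$ up to universal constants.

\begin{theorem}\label{thm:moment}
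Let $W$ be a standard real Brownian motion and let $\tau$ be a uniform shuffle.
For every Borel seminorm $N:\Hol\to[0,\infty]$,
\[
 \E N(W)\eqsim\sup_{\|f\|_{\B}\le1}\E N(\tau f).
\]
In particular, if $N$ is shuffle invariant, then
$\E N(W)\eqsim\sup_{\|f\|_{\B}\le1}N(f)$.
\end{theorem}

\begin{proof}
If $\tau$ is independent of $W$, then $\tau W$ is a Brownian motion. Conditioning
on $W$ gives
\[
 \E N(W)=\E N(\tau W)\le\E\|W\|_{\B}\sup_{\|f\|_{\B}\le1}\E N(\tau f),
\]
and $\E\|W\|_{\B}\lesssim1$ by Theorem \ref{thm:paths}. Conversely, let
$\|f\|_{\B}\le1$ and write $f=f_0+f(1)\ell$. Part (3) of Theorem \ref{thm:main}
gives $\E N(\tau f_0)\lesssim\E N(W)$. Since $2W(1)\ell$ is a difference of two
Brownian motions, we also have $N(\ell)\,\E|W(1)|\le\E N(W)$.
\end{proof}

In infinite dimensions two parameters enter, as in the estimates of \cite{HV}
for suprema of independent Gaussian random variables. A Borel seminorm
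$\rho:\R^{\D}\to[0,\infty]$ is called an \emph{invariant lattice seminorm} if it
is shuffle invariant and $\rho(x)\le\rho(y)$ whenever $|x_I|\le|y_I|$ for all $I$.
We put
\[
 \Lambda(\rho)=\sup_{x\in U}\rho(x),
\]
and we write $\one$ for the constant sequence.

\begin{theorem}\label{thm:vector}
Let $W$ be a non-zero Brownian motion in a separable Banach space $X$. Let $m$
be the first moment and $s$ the weak variance of $W(1)$. For every invariant
lattice seminorm $\rho$, we have $\rho((\|W_I\|)_I)<\infty$ almost surely if and
only if $\Lambda(\rho)<\infty$. Moreover,
\[
 \E\rho\big((\|W_I\|)_{I\in\D}\big)\eqsim m\,\rho(\one)+s\,\Lambda(\rho).
\]
\end{theorem}

\begin{proof}
Put $R_I=\|W_I\|$ and $R=(R_I)$. The variables $\eta_I=(R_I-m)/s$ are independent,
so $\E\|\eta\|_{\bb}\lesssim1$ by \eqref{eq:conc} and Lemma \ref{lem:count}. The
upper estimate follows from
\[
 \rho(R)\le m\rho(\one)+s\Lambda(\rho)\|\eta\|_{\bb}.
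\]
As $\one\in U$, this also shows that $\Lambda(\rho)<\infty$ implies
$\rho(R)<\infty$ almost surely.

Choose $x^*$ of norm at most one with $\E\lb W(1),x^*\rb^2\ge s^2/4$. Then
$R_I\ge\frac s2|g_I|$ for a standard Gaussian sequence $g$, and so
$\rho(R)\ge\frac s2\rho(g)$. Proposition \ref{prop:rep} gives
$\Lambda(\rho)\le3C_0\E\rho(g)$. It also gives $\Lambda(\rho)\le3C_0M$ whenever
$\P(\rho(g)\le M)>2/3$. This proves $s\Lambda(\rho)\lesssim\E\rho(R)$, and the
necessity of $\Lambda(\rho)<\infty$.

Finally, let $q$ be the quantile function of $\|W(1)\|$, and let the $\theta_I$ be
independent and uniform on $(0,1)$. Both $(q(\theta_I))$ and $(q(1-\theta_I))$ have
the law of $R$, and $q(\theta_I)+q(1-\theta_I)\ge q(1/2)\gtrsim m$. Hence
$m\rho(\one)\lesssim\E\rho(R)$.
\end{proof}

We close with two examples. The first uses one level at a time, and the second
uses all levels together.

\begin{example}
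Let $1\le p<\infty$ and $\rho(x)=\sup_j(2^{-j}\sum_{I\in\D_j}|x_I|^p)^{1/p}$. For
$p>2$ this is the coefficient form of the seminorm of $B^{1/2}_{p,\infty}$. Here
$\rho(\one)=1$. The counting in the proof of Proposition \ref{prop:embed} gives
$\Lambda(\rho)\lesssim\sqrt p$. Testing with $\sqrt{j+1}\,e_I$, where $I\in\D_j$ and
$j=\lceil p\rceil$, gives the reverse bound. So
\[
 \E\rho\big((\|W_I\|)_I\big)\eqsim m+\sqrt p\,s\eqsim(\E\|W(1)\|^p)^{1/p},
\]
in agreement with \cite[Theorem 6.1]{HV}.
\end{example}

\begin{example}
For any sequence $(a_j)_{j\ge0}$ of non-negative numbers,
\[
 \E\sup_{(I_j)}\Big(\sum_{j\ge0}a_j\|W_{I_j}\|^2\Big)^{1/2}
 \eqsim m\Big(\sum_{j\ge0}a_j\Big)^{1/2}
 +s\Big(\sum_{j\ge0}\sup_{k\ge j}a_k\Big)^{1/2},
\]
where the supremum is over all chains $I_0\supset I_1\supset\cdots$ with
$I_j\in\D_j$. Indeed, the restrictions of the elements of $U$ to a chain are
exactly the sequences with $\sum_{j\le n}x_j^2\le n+1$ for all $n$. The supremum of
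$\sum_ja_jx_j^2$ over these is $\sum_j\sup_{k\ge j}a_k$. The upper bound follows by
partial summation. For the lower bound, move one unit of $x^2$ from each level $j$
to a level $k\ge j$ at which $a_k$ is nearly maximal. Membership in Ciesielski's
space alone would bound this supremum only when $\sum_j(j+1)a_j<\infty$.
\end{example}

\end{document}
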